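\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{bm}
\usepackage[margin=1in, centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\ka}{{\bm\kappa}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\oM}{\overline{M}}

\begin{document}

\title{Exact Sequences for Difference Hierarchies of $\tau$-functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three term $T$-system comes from short exact sequences of tensor
products of simple modules. We show that these are the first members of
a family of exact sequences of arbitrary length, defined for every
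symmetric Kac--Moody algebra, whose Euler characteristics are Hirota
bilinear equations. This lifts equations of each length $3,4,\dots,n+1$
of the $nT$- and $nQ$-systems of Addabbo and Bergvelt, as well as
equations for the loop groups of types $D$ and $E$. In each of these
equations every partial sum is, up to sign, zero or the character of a
simple module.

For the infinite matrix group we lift all of Hirota's bilinear
identities, and in particular all equations of the $nT$-system, to
filtered complexes.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

The $T$-system is connected with representation theory in two ways. It
is a Hirota equation, solved by matrix elements of a group acting on
fermionic Fock space. It is also an identity among characters: there are
short exact sequences of tensor products of Kirillov--Reshetikhin
modules whose three terms are the three terms of the equation
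\cite{Nak}, \cite{Her}. The second description is the one that underlies
monoidal categorification of cluster algebras \cite{KKKO}.

Addabbo and Bergvelt \cite{AB} asked whether the $T$- and $Q$-systems
belong to hierarchies of representation theoretic origin, and answered
the question in the first sense. They showed that the matrix elements
$\tau_{\kk}^{(\bb)}$ of a block triangular matrix on $n$-component Fock
space satisfy ``short'' relations with $3,\dots,n$ terms and ``long''
relations with $n+1$ terms. These form the $nT$-system. For matrices in
the loop group they form the $nQ$-system.

In this paper we take up the question in the second sense. We attach to
each $\tau$-function a module $M_{\kk}^{(\bb)}$ over a quiver Hecke
algebra, which is simple or zero. Products of $\tau$-functions correspond
to the convolution product $\circ$. One of the four term relations of
type $3T$ or $3Q$, for example, becomes the following exact sequence.
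\\[.1cm]
\fbox{
\begin{minipage}{.96\linewidth}
\begin{multline*}
0\to M_{k-1,\ell-1}^{(\alpha+1,\beta,\gamma)}\circ M_{k+1,\ell+1}^{(\alpha,\beta+1,\gamma+1)}
\to M_{k-1,\ell}^{(\alpha+1,\beta,\gamma)}\circ M_{k+1,\ell}^{(\alpha,\beta+1,\gamma+1)}\to\\
\to M_{k,\ell}^{(\alpha+1,\beta,\gamma)}\circ M_{k,\ell}^{(\alpha,\beta+1,\gamma+1)}
\to M_{k,\ell}^{(\alpha,\beta,\gamma)}\circ M_{k,\ell}^{(\alpha+1,\beta+1,\gamma+1)}\to 0.
\end{multline*}
\end{minipage}
}
\\[.2cm]

The main result, Theorems \ref{thm:main} and \ref{thm:end}, is not tied
to type $A$. For any symmetric Kac--Moody algebra, a matrix element
between two extremal vectors is the character of a determinantial module
$M(\mu,\nu)$. We show that each subdiagram of type $A_{m-1}$ or $D_{m}$
gives families of exact sequences
\[
0\to M(\mu_{m}',\nu')\circ M(\mu_{m},\nu)\to\dots\to
M(\mu_{1}',\nu')\circ M(\mu_{1},\nu)\to S\to0,
\]
where $S$ is zero or again determinantial. The images of all the maps
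are simple or zero. A subdiagram with one node gives the $T$-system.
Longer subdiagrams give the higher equations, in types $nT$ and $nQ$
alike. The subdiagram $D_{8}\subset E_{8}^{(1)}$ gives eight term
equations for the loop group of $E_{8}$.

In type $nT$ this covers all short relations and some of the long ones.
Theorem \ref{thm:all} treats every instance of Hirota's bilinear
identity, and so the whole $nT$-system. It produces one complex with two
filtrations, whose successive quotients give the terms on the two sides
of the equation. We do not prove the analogue of this last theorem in
type $nQ$. There we obtain equations of every length, but only those
listed in Theorems \ref{thm:short} and \ref{thm:long}.

Let us compare with earlier work. The case $m=2$ is the generalized
$T$-system of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which lifts an
identity of Gei\ss, Leclerc and Schr\"oer \cite{GLS}. Mukhin and Young
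\cite{MY}, Naoi \cite{Nao}, and Oh and Scrimshaw \cite{OS} extend the
$T$-system by allowing more general modules; here it is the number of
terms that grows. In finite type $A$ the sequences with $S\ne0$ are
relatives of Zelevinsky's resolutions \cite{Zel}. Our proof for general
type combines Lusztig's bar involution on a tensor product with the
theorem of \cite{KKKO} that settled a conjecture of Leclerc. The proof
of Theorem \ref{thm:all} uses the functors of Arakawa and Suzuki
\cite{AS}. It is modeled on the fact, exploited in \cite{BFK}, that
Zuckerman functors commute with translation functors.

\section{Quiver Hecke Algebras and Characters.}
\label{sec:klr}

We first collect the facts that we need from the literature. Let
$(a_{ij})_{i,j\in\Gamma}$ be a symmetric generalized Cartan matrix, with
simple roots $\alpha_{i}$, Weyl group $W$ and invariant form
$(\alpha_{i},\alpha_{j})=a_{ij}$. Write $Q_{+}$ for the set of
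nonnegative integer combinations of simple roots. For $K\subset\Gamma$
let $Q_{K}=\sum_{j\in K}\mathbb{Z}\alpha_{j}$, and let $W^{K}$ be the set
of $w\in W$ with $w\alpha_{j}>0$ for all $j\in K$.

Until subsection \ref{sec:hecke}, a \emph{module} is a finite
dimensional graded module over one of the associated symmetric quiver
Hecke algebras over $\mathbb{C}$, see \cite{KL}, \cite{KKKO}. The
grading shift is written $M\mapsto qM$. The character of $M$ is
\[
\ch M=\sum_{\mathbf{i}}\dim_{q}\bigl(e(\mathbf{i})M\bigr)\,\mathbf{i},
\]
a $\mathbb{Z}[q,q\inv]$-combination of words $\mathbf{i}=i_{1}\dots i_{d}$
in the alphabet $\Gamma$. Such a combination is \emph{bar invariant} if
its coefficients are fixed by $q\mapsto q\inv$. Each simple module has a
unique shift with bar invariant character, called \emph{self-dual}. The
characters of the self-dual simple modules are linearly independent over
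$\mathbb{Z}[q,q\inv]$.

The character of $M\circ N$ is obtained by shuffling words of $M$ with
words of $N$. A shuffle has weight $\prod q^{-a_{ij}}$, taken over the
pairs in which a letter $j$ from $N$ stands to the left of a letter $i$
from $M$. A simple module $M$ is \emph{real} if $M\circ M$ is simple.

\begin{thm}[{\cite[\S4.2]{KKKO}}]\label{thm:kkko}
Let $M,N$ be simple modules, one of them real, and suppose that
$M\circ N$ is not simple. Then its head is $q^{a}T$ and its socle is
$q^{b}T'$, where $T\not\cong T'$ are self-dual simple modules and $a<b$.
Each remaining composition factor is $q^{c}T''$, with $T''$ self-dual,
$T''\not\cong T,T'$, and $a<c<b$.
\end{thm}

The following consequence turns identities among characters into maps
between modules.

\begin{lem}\label{lem:splice}
Let $P$ be a shift of $M\circ N$, where each of $M,N$ is real simple or
zero. Let $S'$ be self-dual simple or zero, and suppose that
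$\ch P-q\ch S'$ is bar invariant. Then there is an exact sequence
\[
0\to qS'\to P\to S\to0
\]
in which $S$ is self-dual simple or zero.
\end{lem}

\begin{proof}
For a self-dual simple module $T$ let $p_{T}(q)$ be its graded
multiplicity in $P$. By linear independence of characters, $p_{T}$ is bar
invariant if $T\not\cong S'$, and $p_{T}-q$ is bar invariant if
$T\cong S'$. In particular $S'$ occurs in $P$ if $S'\ne0$. Moreover, if
$p_{T}=q^{c}$ is a single power of $q$, then
\begin{equation}\label{eq:two}
\text{either $T\not\cong S'$ and $c=0$, or $T\cong S'$ and $c=1$.}
\end{equation}

If $P=0$, then $S'=0$. If $P$ is simple, then by \eqref{eq:two} either
$P=qS'$, or $S'=0$ and $P$ is self-dual. The claim holds in these cases.
Otherwise Theorem \ref{thm:kkko} applies, and \eqref{eq:two} holds for
both the head and the socle. As $a<b$, we get $a=0$, $b=1$ and
$T'\cong S'$. No integer lies strictly between $0$ and $1$, so there are
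no other composition factors.
\end{proof}

\section{Extremal Vectors and Determinantial Modules.}
\label{sec:det}

We use the quantum group with the coproduct of \cite{Lus},
\[
\Delta(E_{i})=E_{i}\otimes1+K_{i}\otimes E_{i},\qquad
\Delta(F_{i})=F_{i}\otimes K_{i}\inv+1\otimes F_{i}.
\]
Let $V(\Lambda)$ be the simple module with dominant integral highest
weight $\Lambda$. For each extremal weight $\mu\in W\Lambda$ the weight
space is spanned by a vector $v_{\mu}$, normalized by
$v_{s_{i}\mu}=F_{i}^{(a)}v_{\mu}$ whenever $a=(\mu,\alpha_{i})\ge0$.
Write $\langle v_{\nu},f\rangle$ for the coefficient of $v_{\nu}$ in $f$.

\begin{thm}[{\cite[\S9.1, \S10.2]{KKKO}}]\label{thm:det}
For $\mu,\nu\in W\Lambda$ there is a module $M(\mu,\nu)$, either zero or
real, self-dual and simple, with
\[
\ch M(\mu,\nu)=\sum_{\mathbf{i}}
\langle v_{\nu},E_{i_{1}}\dots E_{i_{d}}v_{\mu}\rangle\,\mathbf{i}.
\]
\end{thm}

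These are the \emph{determinantial modules}. To study their products, fix
a second dominant weight $\Lambda'$. For a weight vector
$f\in V(\Lambda)\otimes V(\Lambda')$ and $\nu\in W\Lambda$,
$\nu'\in W\Lambda'$, put
\[
\chi(f;\nu,\nu')=\sum_{\mathbf{i}}
\langle v_{\nu}\otimes v_{\nu'},E_{i_{1}}\dots E_{i_{d}}f\rangle\,\mathbf{i}.
\]

\begin{lem}\label{lem:product}
For $\mu\in W\Lambda$ and $\mu'\in W\Lambda'$,
\[
\chi(v_{\mu}\otimes v_{\mu'};\nu,\nu')=
q^{(\nu,\nu'-\mu')}\ch\bigl(M(\mu',\nu')\circ M(\mu,\nu)\bigr).
\]
\end{lem}

\begin{proof}
Expand the coproduct, so that each letter acts on one of the two tensor
factors. A letter $j$ acting on the second factor contributes
$q^{(\alpha_{j},\xi)}$, where $\xi$ is the weight of the first factor at
that moment. We have $\xi=\nu-\sum\alpha_{i}$, summed over the letters $i$
to the left of $j$ that act on the first factor. The product of these
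contributions is $q^{(\nu,\nu'-\mu')}$ times the weight of the shuffle.
\end{proof}

\section{$\tau$-Functions as Characters.}
\label{sec:tau}

At $q=1$ a character $\sum c_{\mathbf{i}}\mathbf{i}$ is the linear form
$F_{i_{d}}\dots F_{i_{1}}\mapsto c_{\mathbf{i}}$ on the enveloping algebra
of the negative nilpotent subalgebra. It is therefore a function on the
negative unipotent group $U^{-}$, and convolution becomes multiplication
of functions. By the contravariant form, $M(\mu,\nu)$ gives the function
\begin{equation}\label{eq:tau}
\tau(\mu,\nu)\colon g\mapsto\langle v_{\mu},gv_{\nu}\rangle.
\end{equation}

Let us identify the $\tau$-functions of \cite{AB} among these. The
$n$-component Fock space is the semi-infinite wedge space on vectors
$e_{a}z^{j}$, where $0\le a\le n-1$ and $j\in\mathbb{Z}$. We call $(a,j)$
a \emph{position} in component $a$. For
$\bb=\sum\beta_{a}\delta_{a}\in\mathbb{Z}^{n}$ put
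\[
[\bb]=\{(a,j):j\ge\beta_{a}\}.
\]
Let $\kk\in\mathbb{Z}^{n}$ have coordinate sum zero. Up to sign,
$\tau_{\kk}^{(\bb)}(g)$ is the coefficient of the wedge $[\bb+\kk]$ in the
image under $g$ of the wedge $[\bb]$. Here $g-1$ maps each component into
the sum of the later components. Fix an integer $L$, large compared with
all indices under consideration.

\emph{Type $nT$.} Suppose that $g-1$ involves only the positions with
$-L\le j<L$. Discard the other positions, and give $(a,j)$ the number
$2La+L-j$. Then $g$ lies in the group $U^{-}$ of $\fr{sl}_{2nL}$. The
extremal weights in $W\Lambda_{r}$ are the $r$-element sets of positions.

\emph{Type $nQ$.} Suppose that $g$ is a loop involving only the powers
$z^{s}$ with $\abs{s}\le L$. Give $(a,j)$ the number $a+n(La-j)$. Then
$g$ lies in the group $U^{-}$ of $\widehat{\fr{sl}}_{n}$, whose generator
$F_{i}$ moves a position $p\equiv i\bmod n$ to $p+1$. The group $W$ acts
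on $\mathbb{Z}$ as the affine symmetric group. The weight $w\Lambda_{r}$
corresponds to the set $w\mathbb{Z}_{\le r}$, and these sets are exactly
the $[\bb]$.

In both cases we define
\[
M_{\kk}^{(\bb)}=M([\bb+\kk],[\bb]).
\]
By \eqref{eq:tau}, its character evaluated at $g$ is
$\pm\tau_{\kk}^{(\bb)}(g)$. The sign depends only on the ordering of
the factors in the wedges, and we do not keep track of it.

All equations of \cite{AB} are instances of Hirota's bilinear identity
\begin{equation}\label{eq:hirota}
\sum_{x\in B\setminus A}\pm\,\tau(B\setminus x,D)\,\tau(A\cup x,C)=
\sum_{y\in C\setminus D}\pm\,\tau(B,D\cup y)\,\tau(A,C\setminus y).
\end{equation}
Put $\ka=\bb+\kk$ and $\delta_{I}=\sum_{i\in I}\delta_{i}$. A \emph{short
relation} depends on a nonempty set $I$ of components, two distinct
components $b,c\notin I$, and a vector $\delta_{J}\ge0$ with coordinate
sum $\abs{I}$. Its $\abs{I}+2$ terms are those of \eqref{eq:hirota} for
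\begin{equation}\label{eq:short}
A=[\ka+\delta_{I}+\delta_{c}],\quad B=[\ka-\delta_{b}],\quad
C=[\bb+\delta_{J}],\quad D=[\bb].
\end{equation}
A \emph{long relation} depends on complementary nonempty sets $I,J$ of
components and on $a\in I$. Its $n+1$ terms are those of
\eqref{eq:hirota} for
\begin{equation}\label{eq:long}
A=[\ka+\delta_{J}+\delta_{a}],\quad B=[\ka+\delta_{I}-\delta_{a}],\quad
C=[\bb+\delta_{J}],\quad D=[\bb+\delta_{I}].
\end{equation}

\section{The Bar Involution on a Tensor Product.}
\label{sec:bar}

We return to an arbitrary symmetric Cartan matrix. The module
$V(\Lambda)$ has a bar involution. It sends $q$ to $q\inv$, commutes with
the $E_{i}$ and $F_{i}$, and fixes every $v_{\mu}$. Lusztig's
quasi-$R$-matrix is a sum $\Theta=\sum_{\gamma\in Q_{+}}\Theta_{\gamma}$
with $\Theta_{0}=1$. The term $\Theta_{\gamma}$ lowers the weight of the
first tensor factor by $\gamma$ and raises that of the second by
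$\gamma$. By \cite[Theorem 4.1.2]{Lus}, the antilinear map
\[
\Psi(v\otimes v')=\Theta(\bar v\otimes\bar v')
\]
on $V(\Lambda)\otimes V(\Lambda')$ commutes with the $E_{i}$ and $F_{i}$,
and hence with their divided powers.

\begin{defn}
A pair $(\xi,\xi')\in W\Lambda\times W\Lambda'$ is \emph{low} if there is
no nonzero $\gamma\in Q_{+}$ such that $\xi-\gamma$ is a weight of
$V(\Lambda)$ and $\xi'+\gamma$ is a weight of $V(\Lambda')$. It is
\emph{high} if the same holds with $\xi+\gamma$ and $\xi'-\gamma$.
\end{defn}

For example, $(x\Lambda,x\Lambda')$ is both high and low for each
$x\in W$, because $x(\Lambda+\Lambda')$ is the sum of a weight of
$V(\Lambda)$ and a weight of $V(\Lambda')$ in only one way.

\begin{lem}\label{lem:bar}
\begin{enumerate}
\item If $(\xi,\xi')$ is low, then $\Psi$ fixes $v_{\xi}\otimes v_{\xi'}$.
\item If $(\nu,\nu')$ is high and $\Psi$ fixes $f$, then
$\chi(f;\nu,\nu')$ is bar invariant.
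\end{enumerate}
\end{lem}

\begin{proof}
In (1) every $\Theta_{\gamma}$ with $\gamma\ne0$ kills the vector. In (2)
no $\Theta_{\gamma}$ with $\gamma\ne0$ contributes to the coefficient of
$v_{\nu}\otimes v_{\nu'}$. Therefore
\[
\langle v_{\nu}\otimes v_{\nu'},\Psi h\rangle=
\overline{\langle v_{\nu}\otimes v_{\nu'},h\rangle}
\]
for all $h$. Apply this to $h=E_{i_{1}}\dots E_{i_{d}}f$, which is fixed
by $\Psi$.
\end{proof}

Next we move $\Psi$-fixed vectors around with the Weyl group.

\begin{lem}\label{lem:transport}
Let $K\subset\Gamma$, $w\in W^{K}$, and let $\sigma$ be a weight. There is
a product $\Phi_{w}$ of divided powers of the $F_{j}$ such that
\[
\Phi_{w}(v_{\xi}\otimes v_{\xi'})=v_{w\xi}\otimes v_{w\xi'}
\]
for all extremal $\xi\in\Lambda-Q_{K}$, $\xi'\in\Lambda'-Q_{K}$ with
$\xi+\xi'=\sigma$. If $\sigma$ is dominant, then also
$\Phi_{w}v_{\sigma}=v_{w\sigma}$ in $V(\sigma)$.
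\end{lem}

\begin{proof}
We use induction on the length of $w$. Write $w=s_{j}w'$ with $w'$
shorter, so that $w'\in W^{K}$. The root $\eta=w'^{-1}\alpha_{j}$ is
positive and $w\eta$ is negative, so $\eta\notin Q_{K}$. Hence $\xi+\eta$
is not a weight of $V(\Lambda)$, and $E_{j}v_{w'\xi}=0$. In the same way
$E_{j}v_{w'\xi'}=0$. The numbers $a=(w'\xi,\alpha_{j})$ and
$a'=(w'\xi',\alpha_{j})$ are thus nonnegative, and their sum
$p=(w'\sigma,\alpha_{j})$ does not depend on $\xi$. In
\[
\Delta(F_{j}^{(p)})=\sum_{s+t=p}q^{-st}F_{j}^{(s)}\otimes K_{j}^{-s}F_{j}^{(t)}
\]
only the term $(s,t)=(a,a')$ is nonzero on $v_{w'\xi}\otimes v_{w'\xi'}$.
In that term $K_{j}^{-a}$ acts by $q^{aa'}$, so the result is
$v_{w\xi}\otimes v_{w\xi'}$. Take $\Phi_{w}=F_{j}^{(p)}\Phi_{w'}$. The
last assertion is the definition of $v_{w\sigma}$.
\end{proof}

\section{Strings.}
\label{sec:strings}

The terms of our exact sequences are indexed by the following data.

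\begin{defn}\label{def:string}
Let $K\subset\Gamma$. A \emph{string} of length $m\ge2$ consists of
extremal weights $\lambda_{i}\in\Lambda-Q_{K}$ and
$\lambda_{i}'\in\Lambda'-Q_{K}$, for $1\le i\le m$, and nodes
$j_{1},\dots,j_{m-1}$, such that
\begin{enumerate}
\item $(\lambda_{i},\alpha_{j_{i}})=(\lambda_{i+1}',\alpha_{j_{i}})=1$,
\ $\lambda_{i+1}=\lambda_{i}-\alpha_{j_{i}}$ \ and \
$\lambda_{i}'=\lambda_{i+1}'-\alpha_{j_{i}}$, for $i<m$;
\item the pairs $(\lambda_{i},\lambda_{i+1}')$, for $i<m$, and the pair
$(\lambda_{m},\lambda_{m}')$ are low.
\end{enumerate}
\end{defn}

The sum $\sigma=\lambda_{i}+\lambda_{i}'$ does not depend on $i$. There are
two basic examples. To check them, note that if a weight of $V(\Lambda)$
and a weight of $V(\Lambda')$ have sum in $\Lambda+\Lambda'-Q_{K}$, then
they lie in $\Lambda-Q_{K}$ and $\Lambda'-Q_{K}$. They are then weights of
the simple modules with highest weights $\Lambda,\Lambda'$ for the Levi
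subalgebra attached to $K$.

\emph{Strings of type $A$.} Let $K=\{1,\dots,m-1\}$ be a subdiagram of
type $A_{m-1}$, and assume that $(\Lambda,\alpha_{j})=\delta_{j,1}$ and
$(\Lambda',\alpha_{j})=\delta_{j,m-1}$ for $j\in K$. Take $j_{i}=i$ and
\[
\lambda_{i}=\Lambda-\alpha_{1}-\dots-\alpha_{i-1},\qquad
\lambda_{i}'=\Lambda'-\alpha_{i}-\dots-\alpha_{m-1}.
\]
These restrict to the weights $\varepsilon_{i}$ and $-\varepsilon_{i}$ of
the vector representation and its dual. Condition (2) holds because
$\varepsilon_{i}-\varepsilon_{i+1}$ decomposes in only one way, and
because $\lambda_{m}'=\Lambda'$.

\emph{Strings of type $D$.} Let $K=\{1,\dots,m\}$, $m\ge3$, be a
subdiagram of type $D_{m}$, with simple roots
$\varepsilon_{j}-\varepsilon_{j+1}$ for $j<m$ and
$\varepsilon_{m-1}+\varepsilon_{m}$. Assume that $\Lambda=\Lambda'$ and
that $(\Lambda,\alpha_{j})=\delta_{j,1}$ for $j\in K$. The Levi module is
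the vector representation. Let $\lambda_{i}$ and $\lambda_{i}'$ be its
weights that restrict to $-\varepsilon_{m+1-i}$ and
$\varepsilon_{m+1-i}$, and let $j_{i}=m-i$. The only other pair with the
same sum as $(-\varepsilon_{j+1},\varepsilon_{j})$ is
$(\varepsilon_{j},-\varepsilon_{j+1})$, whose first entry is higher. Also
$\lambda_{m}'=\Lambda'$. So (2) holds.

\begin{lem}\label{lem:fixed}
Given a string and $w\in W^{K}$, the vectors
\[
b_{i}=\sum_{l=i}^{m}(-q)^{l-i}\,v_{w\lambda_{l}}\otimes v_{w\lambda_{l}'},
\qquad 1\le i\le m,
\]
are fixed by $\Psi$.
\end{lem}

\begin{proof}
Since $\Phi_{w}$ commutes with $\Psi$, Lemma \ref{lem:transport} reduces
us to $w=1$. Put $f_{i}=v_{\lambda_{i}}\otimes v_{\lambda_{i}'}$ and
$b_{m+1}=0$, so that $f_{i}=b_{i}+qb_{i+1}$. By Lemma \ref{lem:bar}(1),
$\Psi$ fixes $b_{m}=f_{m}$, and for $i<m$ it fixes
\[
F_{j_{i}}(v_{\lambda_{i}}\otimes v_{\lambda_{i+1}'})=f_{i}+q\inv f_{i+1}
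=b_{i}+(q+q\inv)b_{i+1}+b_{i+2}.
\]
The lemma follows by descending induction on $i$.
\end{proof}

\section{The Exact Sequences.}
\label{sec:main}

We can now prove the main result.
\\[.1cm]
\fbox{
\begin{minipage}{0.96\linewidth}
\begin{thm}\label{thm:main}
Take a string of length $m$, an element $w\in W^{K}$ and a high pair
$(\nu,\nu')$. Put $\mu_{i}=w\lambda_{i}$, $\mu_{i}'=w\lambda_{i}'$ and
\[
P_{i}=q^{(\nu,\nu'-\mu_{i}')}\,M(\mu_{i}',\nu')\circ M(\mu_{i},\nu).
\]
There are modules $S_{1},\dots,S_{m}$ and $S_{m+1}=0$, each self-dual
simple or zero, and exact sequences
$0\to qS_{i+1}\to P_{i}\to S_{i}\to0$. They splice to an exact sequence
\[
0\to q^{m-1}P_{m}\to\dots\to qP_{2}\to P_{1}\to S_{1}\to0.
\]
\end{thm}
\end{minipage}}
\ \\[.1cm]

\begin{proof}
Let $\chi_{i}=\chi(b_{i};\nu,\nu')$ and $\chi_{m+1}=0$. By Lemmas
\ref{lem:fixed} and \ref{lem:bar}(2) each $\chi_{i}$ is bar invariant, and
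by Lemma \ref{lem:product}
\[
\ch P_{i}=\chi_{i}+q\chi_{i+1}.
\]
Suppose that $\chi_{i+1}=\ch S_{i+1}$ with $S_{i+1}$ self-dual simple or
zero, as is the case for $i=m$. By Theorem \ref{thm:det}, Lemma
\ref{lem:splice} applies to $P_{i}$. It gives $S_{i}$ and the short exact
sequence, and hence
\begin{equation}\label{eq:chS}
\ch S_{i}=\chi(b_{i};\nu,\nu').
\end{equation}
Descending induction on $i$ completes the proof.
\end{proof}

The next theorem identifies the last term. This is what makes the Euler
characteristic a Hirota equation.
\\[.1cm]
\fbox{
\begin{minipage}{0.96\linewidth}
\begin{thm}\label{thm:end}
In each of the following cases $(\nu,\nu')$ is high, and $S_{1}$ is as
stated.
\begin{enumerate}
\item[(a)] The string has type $A$ and $(\nu,\nu')=(x\Lambda,x\Lambda')$
with $x\in W$. Then $S_{1}=0$.
\item[(b)] The string has type $A$ and
$(\nu,\nu')=(x\lambda_{1},x\lambda_{1}')$ with $x\in W^{K}$. Then $\sigma$
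is dominant and $S_{1}\cong M(w\sigma,x\sigma)$.
\item[(c)] The string has type $D$ and $\nu=\nu'$. Then $S_{1}=0$.
\end{enumerate}
\end{thm}
\end{minipage}}
\ \\[.1cm]

\begin{proof}
Let $f_{i}=v_{\lambda_{i}}\otimes v_{\lambda_{i}'}$ and
$b=\sum_{i}(-q)^{i-1}f_{i}$, so that $b_{1}=\Phi_{w}b$. For reasons of
weight, $E_{j}b=0$ when $j\notin K$. In type $A$ the operator $E_{i}$,
$i\in K$, kills $f_{l}$ for $l\ne i,i+1$, while
\[
E_{i}f_{i}=q\,v_{\lambda_{i}}\otimes v_{\lambda_{i+1}'},\qquad
E_{i}f_{i+1}=v_{\lambda_{i}}\otimes v_{\lambda_{i+1}'}.
\]
So $b$ is a highest weight vector. Therefore $\sigma$ is dominant, and $b$
generates a copy of $V(\sigma)$ in which $b_{1}=v_{w\sigma}$.

(a) We saw in section \ref{sec:bar} that the pair is high. Since
$\sigma<\Lambda+\Lambda'$, the weight $x(\Lambda+\Lambda')$ does not occur
in $V(\sigma)$. By \eqref{eq:chS}, $\ch S_{1}=0$.

(b) The pairs of weights with sum $x\sigma$ are the
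$(x\lambda_{i},x\lambda_{i}')$. As $x\in W^{K}$, we have
$x\lambda_{1}-x\lambda_{i}\in Q_{+}$, so $(\nu,\nu')$ is high. The weight
space of weight $x\sigma$ in our copy of $V(\sigma)$ is spanned by
$v_{x\sigma}=\Phi_{x}b$, in which $v_{\nu}\otimes v_{\nu'}$ has
coefficient $1$. So \eqref{eq:chS} gives
$\ch S_{1}=\ch M(w\sigma,x\sigma)$.

(c) The pair is high as in (a). It is enough to show that $\ch S_{1}$
vanishes at $q=1$, so we work with the Lie algebra. Let $u_{\pm j}$ be the
extremal vectors corresponding to $\pm\varepsilon_{j}$. Up to sign, the sum
of $b$ and its flip is
\[
c=\sum_{j=1}^{m}(-1)^{j}(u_{-j}\otimes u_{j}+u_{j}\otimes u_{-j}).
\]
For $j<m$ the operator $E_{j}$ sends $u_{j+1}$ to $u_{j}$ and $u_{-j}$ to
$u_{-j-1}$. The operator $E_{m}$ sends $u_{-m}$ to $u_{m-1}$ and
$u_{-(m-1)}$ to $u_{m}$. Each of them kills the other $u_{\pm l}$. It
follows that $c$ is a highest weight vector. Its weight is
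$\sigma<2\Lambda$, so the submodule it generates has no vector of weight
$2\nu$. The flip commutes with the Lie algebra and preserves the
coefficient of $v_{\nu}\otimes v_{\nu}$. Hence
$2\chi(\Phi_{w}b;\nu,\nu)=\pm\chi(\Phi_{w}c;\nu,\nu)=0$.
\end{proof}

If $\sigma=\sigma_{1}+\sigma_{2}$ with $\sigma_{1},\sigma_{2}$ dominant,
then up to shift
\begin{equation}\label{eq:factor}
M(w\sigma,x\sigma)\cong M(w\sigma_{2},x\sigma_{2})\circ M(w\sigma_{1},x\sigma_{1}).
\end{equation}
Indeed, Lemma \ref{lem:transport} with $K=\emptyset$ and Lemma
\ref{lem:product} show that the characters agree, and the left hand side
is simple or zero. So the last term in (b) is a product as well.

\begin{cor}\label{cor:positive}
In the situation of Theorem \ref{thm:main}, each partial sum
\[
\sum_{l=i}^{m}(-1)^{l-i}\,\tau(\mu_{l},\nu)\,\tau(\mu_{l}',\nu')
\]
is zero or the character of a simple module. In particular it is
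nonnegative on every product of elements $\exp(tF_{j})$ with $t\ge0$.
\end{cor}

\begin{proof}
The sum is $\ch S_{i}$ at $q=1$, which has nonnegative coefficients.
\end{proof}

For totally nonnegative matrices, inequalities of this kind appear in
\cite{FV}.

\section{The Short Relations.}
\label{sec:short}

From now on we ignore grading shifts. We go back to the two settings of
section \ref{sec:tau}.

Let $X\subset Y$ be sets of the form $[\bb]$, with
$Y\setminus X=\{x_{1}<\dots<x_{t}\}$. In type $nQ$ assume that the $x_{i}$
lie in distinct components. Then there are $r$ and $w\in W$ with
\begin{equation}\label{eq:chamber}
X=w\Lambda_{r},\qquad w(r+i)=x_{i}\quad(1\le i\le t),\qquad Y=w\Lambda_{r+t}.
\end{equation}
This is clear in type $nT$, where $W$ is the symmetric group. In type
$nQ$ choose $r$ to be the charge of $X$. List the first vacant position of
$X$ in each of the $n$ components, starting with $x_{1},\dots,x_{t}$. Take
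this list as $w(r+1),\dots,w(r+n)$, and extend by $w(p+n)=w(p)+n$.

Now let $t=m\ge2$, and consider the string of type $A$ with
\[
K=\{r+1,\dots,r+m-1\},\qquad\Lambda=\Lambda_{r+1},\qquad\Lambda'=\Lambda_{r+m-1}.
\]
In type $nQ$ the subdiagram $K$ does have type $A_{m-1}$, because $m\le n$.
As the $x_{i}$ increase, $w\in W^{K}$, and
\begin{equation}\label{eq:sets}
w\lambda_{i}=X\cup x_{i},\qquad w\lambda_{i}'=Y\setminus x_{i}.
\end{equation}
Up to a $W$-invariant weight, which does not affect the modules,
$\sigma=\Lambda_{r}+\Lambda_{r+m}$.
\\[.1cm]
\fbox{
\begin{minipage}{0.96\linewidth}
\begin{thm}[Short Relations]\label{thm:short}
Take any short relation of type $nT$, or a short relation of type $nQ$
with $\delta_{J}\in\{0,1\}^{n}$. Write
$I\cup\{b,c\}=\{a_{1}<\dots<a_{m}\}$ and $\rho=\delta_{I}-\delta_{J}$, and
put
\[
P_{i}=M^{(\bb)}_{\kk+\delta_{a_{i}}-\delta_{b}}\circ
M^{(\bb+\delta_{J})}_{\kk+\rho+\delta_{c}-\delta_{a_{i}}}.
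\]
Then there is an exact sequence
$0\to P_{m}\to\dots\to P_{2}\to P_{1}\to0$.
\end{thm}
\end{minipage}}
\ \\[.1cm]

\begin{proof}
Use the sets \eqref{eq:short}. We have $A\subset B$, and $B\setminus A$
consists of one position $x_{i}$ in each component $a_{i}$. These increase
with $i$, as $L$ is large. We also have $C\subset D$, and
\eqref{eq:chamber} applied to this pair gives $(C,D)=(x\Lambda,x\Lambda')$
for some $x\in W$. By \eqref{eq:sets} for $A\subset B$, the terms in
Theorem \ref{thm:main} are
$M(B\setminus x_{i},D)\circ M(A\cup x_{i},C)=P_{i}$. Now apply Theorem
\ref{thm:end}(a).
\end{proof}

\section{The Long Relations.}
\label{sec:long}

\subsection{Exact Sequences of Length $n+1$.}

Write $\bm1=(1,\dots,1)\in\mathbb{Z}^{n}$.
\\[.1cm]
\fbox{
\begin{minipage}{0.96\linewidth}
\begin{thm}\label{thm:long}
In types $nT$ and $nQ$, the long relation with $I=\{0\}$ lifts to an exact
sequence
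\[
0\to N_{n-1}\to\dots\to N_{0}\to
M_{\kk}^{(\bb)}\circ M_{\kk}^{(\bb+\bm1)}\to0,\qquad
N_{a}=M^{(\bb+\delta_{0})}_{\kk+\delta_{a}-\delta_{0}}\circ
M^{(\bb+\bm1-\delta_{0})}_{\kk+\delta_{0}-\delta_{a}}.
\]
\end{thm}
\end{minipage}}
\ \\[.1cm]

\begin{proof}
Apply \eqref{eq:chamber} to $[\ka+\bm1]\subset[\ka]$ and to
$[\bb+\bm1]\subset[\bb]$. This gives elements $w,x\in W^{K}$ for the same
string of length $n$. The first position of $[\bb]\setminus[\bb+\bm1]$
lies in component $0$. So by \eqref{eq:sets}
\[
(x\lambda_{1},x\lambda_{1}')=([\bb+\bm1-\delta_{0}],[\bb+\delta_{0}]).
\]
The result follows from Theorems \ref{thm:main} and \ref{thm:end}(b) and
from \eqref{eq:factor}.
\end{proof}

In a general long relation the sets $A\setminus B$ and $B\setminus A$ can
interlace, and so can $C\setminus D$ and $D\setminus C$. The terms then
need not come from a string and a high pair. In the rest of this section we
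treat all such relations in type $nT$ by a different method.

\subsection{Degenerate Affine Hecke Algebras.}
\label{sec:hecke}

Let $\fr g=\fr{gl}_{N}$, $V=\mathbb{C}^{N}$ and
$\Omega=\sum e_{ab}\otimes e_{ba}$. For each $\fr g$-module $X$ the
degenerate affine Hecke algebra $\mathcal{H}_{d}$ acts on
$X\otimes V^{\otimes d}$, commuting with $\fr g$, see \cite{AS}. The
symmetric group permutes the copies of $V$. The polynomial generators act
by $y_{k}=\sum_{0\le j<k}\Omega_{jk}$, where $X$ is the factor numbered $0$.
In this setting $\circ$ denotes induction from
$\mathcal{H}_{d_{1}}\otimes\mathcal{H}_{d_{2}}$.

We label the weight $(\xi_{a}+a-1)_{a}$ by the sequence $(\xi_{a})$, and we
list a finite set of integers in decreasing order. So an $N$-element set
$R$ labels a finite dimensional simple module $\mathcal{L}(R)$. For
$N$-element sets $R,C$ put
\[
\oM(R,C)=\Hom_{\fr g}\bigl(\mathcal{L}(R),\mathcal{L}(C)\otimes V^{\otimes d}\bigr),
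\qquad d=\textstyle\sum R-\sum C,
\]
and $\oM(R,C)=0$ if $d<0$. This is the module of a skew Young diagram,
which is simple or zero. By Pieri's rule it has a basis indexed by the ways
to get from $C$ to $R$ by successive moves $p_{k}\to p_{k}+1$ of one
element to a vacant place, and $y_{k}$ acts on the basis vector by $p_{k}$.
So the character of $\oM(R,C)$ is $\ch M(R,C)$ at $q=1$, which is
$\tau(R,C)$. Under the isomorphism of \cite{BK} it is the module $M(R,C)$
with its grading forgotten.

For a block upper triangular subalgebra $\fr s$ write $\fr l_{\fr s}$ for
the Levi factor and $\fr u_{\fr s}^{-}$ for the opposite nilradical. A
sequence $\xi$ that decreases strictly in each block labels a simple
$\fr l_{\fr s}$-module $\mathcal{L}(\xi)$ and a generalized Verma module
$\Delta_{\fr s}(\xi)$. We separate blocks by vertical bars. The next lemma
is a parabolic form of a computation in \cite{AS}.

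\begin{lem}\label{lem:AS}
Let $\fr s$ have two blocks, and let
$Z=\Delta_{\fr s}(C|C')\otimes V^{\otimes d}$, where
$d=\sum R+\sum R'-\sum C-\sum C'$. Then, as $\mathcal{H}_{d}$-modules,
\[
\Hom_{\fr l_{\fr s}}\bigl(\mathcal{L}(R|R'),Z/\fr u_{\fr s}^{-}Z\bigr)\cong
\oM(R,C)\circ\oM(R',C').
\]
\end{lem}

\begin{proof}
Write $V=V_{1}\oplus V_{2}$ according to the blocks, with $\dim V_{1}=r$.
The module $Z$ is free over $U(\fr u_{\fr s}^{-})$ on
$\mathcal{L}(C|C')\otimes V^{\otimes d}$, which we identify with
$Z/\fr u_{\fr s}^{-}Z$. The center of $\fr l_{\fr s}$ determines the numbers
$d_{1},d_{2}$ of tensor factors in $V_{1},V_{2}$. So as a representation of
the symmetric group, the left hand side is induced from the part coming from
\[
Z_{0}=\mathcal{L}(C|C')\otimes V_{1}^{\otimes d_{1}}\otimes V_{2}^{\otimes d_{2}}.
\]
It remains to compute $y_{k}$ on $Z_{0}$. Let $\Omega^{\fr l}$ be the part
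of $\Omega$ in $\fr l_{\fr s}\otimes\fr l_{\fr s}$. For $k\le d_{1}$ we have
$\Omega_{0k}=\Omega_{0k}^{\fr l}$ on $Z_{0}$. For $k>d_{1}$ there is the
extra term $\sum_{a\le r<b}e_{ba}^{(0)}e_{ab}^{(k)}$. Modulo
$\fr u_{\fr s}^{-}Z$ this term acts as
\[
-\sum_{j=1}^{d}\sum_{a\le r<b}e_{ba}^{(j)}e_{ab}^{(k)}=
-r-\sum_{j=1}^{d_{1}}\Omega_{jk}.
\]
So $y_{k}=\Omega_{0k}^{\fr l}-r+\sum_{d_{1}<j<k}\Omega_{jk}$ for $k>d_{1}$.
The second block of $\mathcal{L}(C|C')$ is $\mathcal{L}(C')\otimes\det^{r}$,
and this twist cancels the constant $-r$. The part coming from $Z_{0}$ is
therefore the $\mathcal{H}_{d_{1}}\otimes\mathcal{H}_{d_{2}}$-module
$\oM(R,C)\otimes\oM(R',C')$, which proves the lemma.
\end{proof}

\subsection{A Complex with Two Filtrations.}

Let $A,B,C,D$ be finite sets of integers with $\abs{C}=\abs{A}+1$ and
$\abs{B}=\abs{D}+1$. Put $d=\sum A+\sum B-\sum C-\sum D$. We assume that
$d\ge0$, since otherwise all terms of \eqref{eq:hirota} vanish. For
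$x\in B$ and $y\in C$ define
\[
e(x)=\#\{p\in B:p>x\}+\#\{p\in A:p<x\},\qquad
e'(y)=\#\{p\in C:p<y\}+\#\{p\in D:p>y\}.
\]
\fbox{
\begin{minipage}{0.96\linewidth}
\begin{thm}[All Relations of Type $nT$]\label{thm:all}
There is a bounded complex $\mathcal{K}$ of $\mathcal{H}_{d}$-modules with
two finite filtrations by subcomplexes, with the following properties.
\begin{enumerate}
\item The successive quotients of the first filtration are indexed by
$x\in B$. The quotient is acyclic if $x\in A$. Otherwise its homology is
$\oM(A\cup x,C)\circ\oM(B\setminus x,D)$, concentrated in degree $e(x)$.
\item The successive quotients of the second filtration are indexed by
$y\in C$. The quotient is acyclic if $y\in D$. Otherwise its homology is
$\oM(A,C\setminus y)\circ\oM(B,D\cup y)$, concentrated in degree $e'(y)$.
\end{enumerate}
\end{thm}
\end{minipage}}
\ \\[.1cm]

Computing the Euler characteristic of $\mathcal{K}$ from each filtration
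gives \eqref{eq:hirota}, with signs $(-1)^{e(x)}$ and $(-1)^{e'(y)}$. The
choices \eqref{eq:short} and \eqref{eq:long} give all equations of the
$nT$-system.

Take $N=\abs{A}+\abs{B}$. Let $\fr p$ have blocks of sizes
$\abs{C},\abs{D}$, and let $\fr q$ have blocks of sizes $\abs{A},\abs{B}$.
Then $\fr r=\fr p\cap\fr q$ has blocks of sizes $\abs{A},1,\abs{D}$. Put
$\fr m=\fr l_{\fr r}$. A superscript $\theta$ denotes the twist of a module
by the automorphism $u\mapsto-u^{t}$ of $\fr g$. We use relative Lie algebra
homology $H_{*}(\fr g,\fr m;-)$. Its standard complex
$C_{*}(\fr g,\fr m;-)$ is exact on modules that are locally finite and
semisimple over $\fr m$.

\begin{lem}\label{lem:kostant}
Let $\fr s\in\{\fr p,\fr q\}$, and let $Z$ be the tensor product of a
generalized Verma module for $\fr s$ with a tensor power of $V$ or
$V^{\theta}$. Consider
$H_{*}(\fr g,\fr m;\Delta_{\fr r}(\xi)^{\theta}\otimes Z)$. It vanishes if
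$\xi$ has a repeated entry within a block of $\fr s$. Otherwise let
$\xi^{+}$ be obtained by sorting $\xi$ within the blocks of $\fr s$, by a
permutation of length $\ell$. Then the homology is concentrated in degree
$\ell$, where it is isomorphic, naturally in $Z$, to
\[
\Hom_{\fr l_{\fr s}}\bigl(\mathcal{L}(\xi^{+}),Z/\fr u_{\fr s}^{-}Z\bigr)
=H_{0}(\fr g,\fr m;\Delta_{\fr s}(\xi^{+})^{\theta}\otimes Z).
\]
\end{lem}

\begin{proof}
By Shapiro's lemma the homology is
$\Hom_{\fr m}(\mathcal{L}(\xi),H_{*}(\fr u_{\fr r}^{-},Z))$. As $Z$ is free
over $U(\fr u_{\fr s}^{-})$, the Hochschild--Serre spectral sequence gives
\[
H_{*}(\fr u_{\fr r}^{-},Z)=
H_{*}(\fr u_{\fr r}^{-}\cap\fr l_{\fr s},Z/\fr u_{\fr s}^{-}Z).
\]
The coefficients on the right form a finite dimensional semisimple
$\fr l_{\fr s}$-module. By Kostant's theorem \cite{Kos}, a summand
$\mathcal{L}(\eta)$ contributes to the homology in degree $\ell$ one copy of
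$\mathcal{L}(\xi)$ if $\eta=\xi^{+}$ and the sorting permutation has length
$\ell$, and no copy otherwise. The displayed equality in the statement is
Shapiro's lemma in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $Y=\Delta_{\fr q}(A|B)$ and $X=\Delta_{\fr p}(C|D)$. Take the
generalized BGG resolutions \cite{Lep} of $\mathcal{L}(B)$ and
$\mathcal{L}(C)$, and induce them to $\fr g$. This gives finite resolutions
$Y_{\bullet}\to Y$ and $X_{\bullet}\to X$ with
\[
Y_{i}=\Delta_{\fr r}(A|x|B\setminus x),\quad i=\#\{p\in B:p>x\};\qquad
X_{j}=\Delta_{\fr r}(C\setminus y|y|D),\quad j=\#\{p\in C:p<y\}.
\]
Let $\mathcal{K}$ be the total complex of
\[
C_{*}\bigl(\fr g,\fr m;\,Y_{\bullet}^{\theta}\otimes X_{\bullet}\otimes V^{\otimes d}\bigr),
\]
on which $\mathcal{H}_{d}$ acts through $X_{\bullet}\otimes V^{\otimes d}$.
The two filtrations are by $i$ and by $j$.

The $i$th quotient of the first filtration is quasi-isomorphic to
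$C_{*}(\fr g,\fr m;Y_{i}^{\theta}\otimes X\otimes V^{\otimes d})$, shifted by
$i$. Apply Lemma \ref{lem:kostant} with $\fr s=\fr p$ and
$Z=X\otimes V^{\otimes d}$. A repeated entry occurs exactly when $x\in A$.
Otherwise $\xi^{+}=(A\cup x|B\setminus x)$ and $\ell=\#\{p\in A:p<x\}$. By
naturality in $Z$ the isomorphism is $\mathcal{H}_{d}$-linear, and Lemma
\ref{lem:AS} gives (1).

The $j$th quotient of the second filtration is quasi-isomorphic to
$C_{*}(\fr g,\fr m;Y^{\theta}\otimes X_{j}\otimes V^{\otimes d})$, shifted by
$j$. Twist everything by $\theta$, and apply Lemma \ref{lem:kostant} with
$\fr s=\fr q$ and $Z=Y\otimes(V^{\theta})^{\otimes d}$. The homology vanishes
if $y\in D$. Otherwise it is concentrated in degree
$\ell=\#\{p\in D:p>y\}$, and
\begin{equation}\label{eq:iso}
H_{\ell}(\fr g,\fr m;Y^{\theta}\otimes X_{j}\otimes V^{\otimes d})\cong
H_{0}\bigl(\fr g,\fr m;Y^{\theta}\otimes
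\Delta_{\fr q}(C\setminus y|D\cup y)\otimes V^{\otimes d}\bigr).
\end{equation}
By Shapiro's lemma and Lemma \ref{lem:AS}, the right hand side is
$\oM(A,C\setminus y)\circ\oM(B,D\cup y)$.

It remains to show that \eqref{eq:iso} is $\mathcal{H}_{d}$-linear. It
commutes with all $\fr g$-endomorphisms of $Y^{\theta}\otimes V^{\otimes d}$,
and these include the permutations. To treat $y_{k}$, write the coefficient
module on either side as $Z'\otimes V$, where $V$ is the $k$th copy. The
Casimir element $\sum e_{ab}e_{ba}$ acts on $V$ by $N$. By Wigner's lemma its
action on $Z'$ also induces multiplication by $N$ on homology, and its action
on $Z'\otimes V$ induces zero. Hence the operator $\Omega$ between $Z'$ and
$V$ induces $-N$. So on both sides of \eqref{eq:iso} the generator $y_{k}$
acts as
\[
-N-\Omega_{Y^{\theta},k}-\sum_{l>k}\Omega_{kl},
\]
which is a $\fr g$-endomorphism of $Y^{\theta}\otimes V^{\otimes d}$. This
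proves (2).
\end{proof}

\section{$2T$, $3T$ and Other Types.}
\label{sec:examples}

For $n=2$ write $\kk=k(\delta_{0}-\delta_{1})$ and $\bb=(\alpha,\beta)$.
Theorem \ref{thm:long} gives the short exact sequence for the $T$-system,
or in the loop case for the $Q$-system:
\[
0\to M_{k-1}^{(\alpha+1,\beta)}\circ M_{k+1}^{(\alpha,\beta+1)}\to
M_{k}^{(\alpha+1,\beta)}\circ M_{k}^{(\alpha,\beta+1)}\to
M_{k}^{(\alpha,\beta)}\circ M_{k}^{(\alpha+1,\beta+1)}\to0.
\]
For $n=3$ write $\kk=k(\delta_{0}-\delta_{1})+\ell(\delta_{1}-\delta_{2})$
and $\bb=(\alpha,\beta,\gamma)$. Theorem \ref{thm:long} gives the sequence
displayed in the introduction. Theorem \ref{thm:short}, with $I=\{0\}$,
$\delta_{J}=\delta_{0}$, $b=1$ and $c=2$, gives
\[
0\to M_{k,\ell-1}^{(\alpha,\beta,\gamma)}\circ M_{k,\ell}^{(\alpha+1,\beta,\gamma)}\to
M_{k,\ell}^{(\alpha,\beta,\gamma)}\circ M_{k,\ell-1}^{(\alpha+1,\beta,\gamma)}\to
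M_{k+1,\ell}^{(\alpha,\beta,\gamma)}\circ M_{k-1,\ell-1}^{(\alpha+1,\beta,\gamma)}\to0.
\]

For the other simply laced loop groups take $\Lambda=\Lambda'=\Lambda_{0}$.
The extremal weights of the basic representation are indexed by the root
lattice, so the $\tau(\mu,\nu)$ are again lattice $\tau$-functions. Thediagrams $D_{r}^{(1)},E_{6}^{(1)},E_{7}^{(1)},E_{8}^{(1)}$ contain
subdiagrams $K$ of type $D_{m}$ whose first node is the affine node, with
$m=r,5,6,8$ respectively. For all $w\in W^{K}$ and all $\nu$, Theorem
\ref{thm:end}(c) gives the $m$-term difference equation
\[
\sum_{i=1}^{m}(-1)^{i}\,\tau(w\lambda_{i},\nu)\,\tau(w\lambda_{i}',\nu)=0
\]
as the Euler characteristic of an exact sequence.

Finally, we return to the setting in which the $T$-system first arose as an
exact sequence. For each quantum affine algebra, twisted or untwisted, there
is an exact monoidal functor from the modules of a quiver Hecke algebra of
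finite type $ADE$ to its finite dimensional modules, and this functor takes
simple modules to simple modules \cite{KKOP}. It carries the sequences of
Theorem \ref{thm:main} for that Cartan matrix to exact sequences of tensor
products of real simple modules over the quantum affine algebra.

\begin{thebibliography}{99}

\bibitem{AB} D. Addabbo and M. Bergvelt, \emph{Difference hierarchies for
$nT$ $\tau$-functions}, arXiv:1611.10340.

\bibitem{AS} T. Arakawa and T. Suzuki, \emph{Duality between
$\fr{sl}_{n}(\mathbb{C})$ and the degenerate affine Hecke algebra},
J. Algebra \textbf{209} (1998), 288--304.

\bibitem{BFK} J. Bernstein, I. Frenkel and M. Khovanov, \emph{A
categorification of the Temperley--Lieb algebra and Schur quotients of
$U(\fr{sl}_{2})$ via projective and Zuckerman functors}, Selecta Math.
\textbf{5} (1999), 199--241.

\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke
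algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009),
451--484.

\bibitem{FV} S. Fallat and P. K. Vishwakarma, \emph{Inequalities for totally
nonnegative matrices: Gantmacher--Krein, Karlin, and Laplace}, Linear Algebra
Appl. (2024).

\bibitem{GLS} C. Gei\ss, B. Leclerc and J. Schr\"oer, \emph{Cluster
structures on quantum coordinate rings}, Selecta Math. \textbf{19} (2013),
337--397.

\bibitem{Her} D. Hernandez, \emph{The Kirillov--Reshetikhin conjecture and
solutions of $T$-systems}, J. Reine Angew. Math. \textbf{596} (2006), 63--87.

\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal
categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31}
(2018), 349--426.

\bibitem{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{PBW theory
for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
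categorification of quantum groups I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Lep} J. Lepowsky, \emph{A generalization of the
Bernstein--Gelfand--Gelfand resolution}, J. Algebra \textbf{49} (1977),
496--511.

\bibitem{Lus} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, Boston, 1993.

\bibitem{MY} E. Mukhin and C. A. S. Young, \emph{Extended $T$-systems},
arXiv:1104.3094.

\bibitem{Nak} H. Nakajima, \emph{$t$-analogs of $q$-characters of
Kirillov--Reshetikhin modules of quantum affine algebras}, Represent. Theory
\textbf{7} (2003), 259--274.

\bibitem{Nao} K. Naoi, \emph{Strong duality data of type $A$ and extended
$T$-systems}, arXiv:2305.15681.

\bibitem{OS} S.-j. Oh and T. Scrimshaw, \emph{Denominators of $R$-matrices,
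higher Dorey's rules and a generalization of $T$-systems for quantum affine
algebras}, arXiv:2510.10874.

\bibitem{Zel} A. V. Zelevinsky, \emph{Resolvents, dual pairs, and character
formulas}, Funct. Anal. Appl. \textbf{21} (1987), 152--154.

\end{thebibliography}

\end{document}
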